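\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\newtheorem*{C3}{Corollary 3}
\newtheorem*{C4}{Corollary 4}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\title{Continuous families of reductive subgroups\\ and the simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group over an uncountable algebraically closed field of characteristic $p>0$. Stewart discovered that the connected reductive subgroups of $G$ can move in continuous families when $G$ is of type $F_4$ and $p\leq 3$. We find all pairs $(G,p)$ for which this happens. They are $A_n$ with $n\geq 4p-3$; $B_n$ and $D_n$ with $n\geq 2p-1$; $C_n$ with $n\geq 3p-2$; $C_3$ with $p=2$; and $F_4$, $E_6$, $E_7$, $E_8$ in bad characteristic. In each case there is a family of subgroups of type $A_1$. Every other $G$ has only countably many classes of connected reductive subgroups.

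The main step is a finiteness theorem for representations. A semisimple group has only finitely many modules with given composition factors in dimension at most $4p-3$ and, for $p$ odd, only finitely many symplectic ones in dimension at most $6p-6$. Both bounds are sharp for every such $p$.
\end{abstract}

\section{Introduction and results}

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p>0$. Subgroups are closed, and modules are rational and finite-dimensional. We assume that $K$ is uncountable, so that a continuous family can be recognised by counting. Theorem 2 and its proof do not need this assumption.

Recall that a subgroup is \emph{$G$-completely reducible} ($G$-cr) if every parabolic subgroup containing it has a Levi subgroup containing it. It is \emph{$G$-irreducible} if it lies in no proper parabolic subgroup. The connected $G$-cr subgroups are described by discrete data, and they fall into countably many conjugacy classes. When $p$ exceeds the rank of $G$ they account for all the connected reductive subgroups. This follows from work of Jantzen \cite{Jan97}, McNinch \cite{McN98} and Liebeck and Seitz \cite{LS96}; see \cite[Thm 4.4]{Ser05}.

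For smaller $p$ there are two kinds of behaviour. Stewart \cite{Ste10} showed that $G_2$ has just two classes of non-$G$-cr connected reductive subgroups when $p=2$. In $F_4$, with $p=2$ or $3$, he found positive-dimensional varieties of classes, including subgroups that lie in no reductive maximal subgroup. Litterick and Thomas \cite{LT18} proved that no such variety occurs for an exceptional group in good characteristic. For classical groups of unbounded rank a classification is regarded as hopeless \cite{LST22}. So the first question to ask about the subgroup structure of a given $G$ is whether it can be described by discrete data at all.

Call a connected reductive group \emph{rigid} if it has only countably many conjugacy classes of connected reductive subgroups. We answer the question for all simple groups and all primes.

\begin{T1}
The simple group $G$ is rigid unless $(G,p)$ appears in the following table.
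\begin{center}
\begin{tabular}{l|l}\hline
Type of $G$ & Condition\\\hline
$A_n$ & $n\geq 4p-3$\\
$B_n$ $(n\geq2)$, $D_n$ $(n\geq4)$ & $n\geq 2p-1$\\
$C_n$ $(n\geq 3)$ & $n\geq 3p-2$, or $(n,p)=(3,2)$\\
$F_4$, $E_6$, $E_7$ & $p\leq 3$\\
$E_8$ & $p\leq 5$\\\hline
\end{tabular}
\end{center}
If $(G,p)$ appears in the table, then $G$ has $|K|$ conjugacy classes of subgroups of type $A_1$.
\end{T1}

Rigidity for the exceptional groups is quoted from \cite{Ste10} and \cite{LT18}, and the families in $F_4$ are Stewart's. Most of our work concerns the classical groups. Jantzen \cite{Jan97} proved that a module of dimension at most $p$ for a semisimple group is determined by its composition factors. We find the exact range in which it is determined up to finitely many possibilities.

\begin{T2}
Let $X$ be a semisimple algebraic group over $K$, and fix a list of composition factors, with multiplicities, of total dimension $n$.
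\begin{enumerate}
\item If $n\leq 4p-3$, then only finitely many isomorphism classes of $X$-modules have these composition factors.
\item If $p$ is odd and $n\leq 6p-6$, then only finitely many isomorphism classes of symplectic $X$-modules have these composition factors.
\end{enumerate}
For $X=SL_2$ the conclusion of {\rm(i)} fails when $n=4p-2$, and that of {\rm(ii)} fails when $n=6p-4$.
\end{T2}

The representation type of Schur algebras was determined in \cite{Erd93,DEMN99}. There one fixes the group and the degree and lets the dimension vary. Here the dimension is fixed, while the group and the weights are arbitrary.

The first corollary should be compared with the bound $p>\operatorname{rank}G$ for complete reducibility.

\begin{C3}
Let $G$ have rank $n$. If $p>(n+1)/2$, then $G$ is rigid unless $(G,p)$ is $(F_4,3)$ or $(E_8,5)$. For every prime $p$ there is a non-rigid simple group of rank $2p-1$.
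\end{C3}

The second shows that the families outside reductive maximal subgroups, found in \cite{Ste10} for $p\leq3$, have counterparts in every odd characteristic.

\begin{C4}
Let $G$ be of type $D_{2p-1}$ with $p$ odd, or of type $E_8$ with $p=5$. Then $G$ has $|K|$ classes of subgroups of type $A_1$ which lie in no reductive maximal connected subgroup. It also has $|K|$ classes of subgroups which are maximal amongst its proper connected reductive subgroups.
\end{C4}

These results determine where continuous families occur. They do not list the conjugacy classes in the non-rigid groups. In particular, we do not classify the subgroups of $E_6$, $E_7$ and $E_8$ in bad characteristic.

\section{Overview}

In \S\ref{general} we reduce to counting homomorphisms, and give two criteria for a set of modules to be finite.

In \S\ref{families} we construct the families. As in \cite{LS96,Ste10}, they come from the non-abelian cohomology of unipotent radicals. We use only maximal parabolic subgroups, where conjugacy in $G$ is easy to control.

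In \S\ref{small} we study extensions between simple modules of small dimension. For groups of rank at least two there are very few. For $SL_2$ there is one kind of extension for each Frobenius level, and we find the least dimensions in which two kinds can meet.

In \S\ref{proof2} we prove Theorem 2. Below the stated bounds, the composition factors almost always form a path on which the weights increase, and such a path has finite representation type. In the symplectic case, self-duality disposes of the remaining configurations. Theorem 1 and the corollaries follow in \S\ref{proof1}.

\section{General theory}\label{general}

\subsection{Notation}

Throughout, $X$ is semisimple and simply connected. We write $L(\lambda)$, $W(\lambda)$ and $T(\lambda)$ for the simple, Weyl and tilting modules of highest weight $\lambda$. The $r$th Frobenius twist of $V$ is $V^{[r]}$, and $Y_1$ is the first Frobenius kernel of a group $Y$. A uniserial module is written $x/y/\cdots$, starting from the head. We use the following standard facts.

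\begin{itemize}
\item[(E1)] There is a duality on $X$-modules fixing each simple module. The group $\Ext^1_X(L(\lambda),L(\mu))$ is zero unless $\lambda>\mu$ or $\mu>\lambda$. For $\lambda>\mu$ it equals $\Hom_X(\rad W(\lambda),L(\mu))$. A module with head $L(\lambda)$ and no weight greater than $\lambda$ is a quotient of $W(\lambda)$. See \cite[II.2.12--2.14]{Jan03}.
\item[(E2)] By the K\"unneth formula, two simple $X$-modules extend each other exactly when they have the form $E\otimes N$ and $E'\otimes N$, where $E,E'$ are modules for one simple factor $Y$ and $\Ext^1_Y(E,E')\neq0$. The two $\Ext$ groups are then isomorphic.
\item[(E3)] If $p$ is odd, then simple $Y_1$-modules have no self-extensions \cite[II.12.9]{Jan03}. Hence, for $\lambda_0$ restricted, $N\mapsto L(\lambda_0)\otimes N^{[1]}$ is an equivalence from $Y$-modules to those $Y$-modules whose $Y_1$-composition factors are all $L(\lambda_0)$.
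\item[(E4)] For $SL_2$, let $\lambda=\sum a_ip^i$ and $\mu=\sum b_ip^i$ be $p$-adic expansions. Then $\Ext^1(L(\lambda),L(\mu))$ is non-zero exactly when, for some $i$, we have $a_i+b_i=p-2$, $a_{i+1}-b_{i+1}=\pm1$ and $a_j=b_j$ for $j\neq i,i+1$. It is then one-dimensional. This is due to Cline; see \cite{AJL83}.
\end{itemize}

Let $p$ be odd. Whether a self-dual simple module is orthogonal or symplectic is decided by the action of a fixed central element of $X$ \cite[Lemma 79]{St68}. In a symplectic module, an orthogonal composition factor has even multiplicity. Two orthogonal, or two symplectic, modules which are isomorphic are isometric.

\subsection{Counting conjugacy classes}

A connected reductive subgroup is the product of a semisimple subgroup and a torus in its centraliser. A given semisimple subgroup is the image of only countably many classes of homomorphisms from $X$. So a group is rigid if and only if it admits only countably many classes of homomorphisms from each $X$. Rigidity and the number of classes of subgroups $A_1$ are unchanged by isogenies. A reductive group whose simple factors are rigid is rigid.

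\begin{lemma}\label{count}
\begin{enumerate}
\item There are only countably many classes of homomorphisms $X\to G$ with $G$-cr image.
\item If $L$ is a Levi subgroup of $G$, then each $G$-class of homomorphisms $X\to G$ contains only finitely many $L$-classes of homomorphisms $X\to L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $N$ topological generators of $X$ and a faithful $G$-module $V$. A homomorphism with $G$-cr image gives a closed $G$-orbit in $G^N$ \cite{BMR05}. The morphism $G^N/\!/G\to GL(V)^N/\!/GL(V)$ is finite \cite[Thm 1.1]{Mar03}, and the image of our orbit depends only on the $X$-composition factors of $V$.

(ii) Write $L=C_G(S)$ for a torus $S$. Fix $\phi:X\to G$ and a maximal torus $T_0$ of $C_G(\phi X)$. Suppose $g\phi g^{-1}$ maps into $L$. Multiplying $g$ by an element of $C_G(\phi X)$, we may assume that $g^{-1}Sg\leq T_0$. There are finitely many possibilities for the resulting map $S\to T_0$, since the weights of $S$ on a faithful module are prescribed. If $g$ and $g'$ give the same map, then $g'g^{-1}\in L$.
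\end{proof}

\subsection{The graph of a module}

Let $S$ be a finite set of simple $X$-modules. Its \emph{graph} has vertex set $S$, with $x$ joined to $y$ when $\Ext^1_X(x,y)\neq0$. The edge is \emph{simple} if this group is one-dimensional. The graph of a module $V$ is that of its set of composition factors, and $V$ is a direct sum of submodules indexed by the connected components. We order vertices by their highest weights.

Modules with composition factors in $S$ are modules for a finite-dimensional basic algebra $\Lambda$, Morita equivalent to a quotient of a generalised Schur algebra \cite[II.A]{Jan03}. A simple edge gives one arrow in each direction in the quiver of $\Lambda$. We write $V_x=e_xV$ for the space at the vertex $x$. Its dimension is the multiplicity of $x$ in $V$. By (E1),
\begin{equation}\label{top}
e_x\Lambda e_x=K\quad\text{if $x$ is maximal in $S$.}
\end{equation}

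\begin{lemma}\label{tree}
If the graph of $S$ is a tree with simple edges, then there are only finitely many modules with composition factors $S$, each of multiplicity one.
\end{lemma}
\begin{proof}
Oriented cycles act nilpotently, so at most one arrow on each edge is non-zero. On a tree, the non-zero arrows can all be rescaled to $1$.
\end{proof}

\begin{lemma}\label{path}
Let the graph of $S$ be a path $x_1<x_2<\dots<x_m$ with simple edges. Suppose there is no uniserial module $x_{k+1}/x_k/x_{k-1}$. Then $\Lambda$ has finite representation type.
\end{lemma}
\begin{proof}
Let $J=\rad\Lambda$. Call the paths $k\pm1\to k\to k\mp1$ \emph{straight}, and let $I$ be the ideal they generate. By hypothesis and duality, each straight path lies in $J^3$. A path containing no straight path stays on one edge. So any longer path with the same ends as a straight path properly contains a straight path. Hence $I\subseteq IJ+JI$, and $I=0$.

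Let $u_k$ be the loop $k\to k+1\to k$ and $d_k$ the loop $k\to k-1\to k$. Applying \eqref{top} to $\{x_1,\dots,x_k\}$ shows that $d_k$ is a combination of paths through higher vertices. So $d_m=0$, and $d_k\in u_kK[u_k]$ for $k<m$. Substituting this expression for $d_{k+1}$ into $u_k^2$ gives $u_k^2\in I=0$. Thus $d_k$ is a scalar multiple of $u_k$.

If $d_k\neq0$, then the projective cover of $x_k$ has length four and socle $x_k$. By duality it is also injective. Every indecomposable module other than these projective-injective ones is therefore annihilated by all the $d_k$.

It remains to consider the path algebra modulo the straight paths and the $d_k$. This is a string algebra. At its lowest vertex, a band would have to contain some $d_k$ or its inverse. So there are no bands, and the algebra has finite type \cite{BR87}.
\end{proof}

\section{Families of subgroups of type $A_1$}\label{families}

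In this section $X=SL_2$. Let $P=LQ$ be a maximal parabolic subgroup of $G$, and put $Z=Z(L)^\circ$. The unipotent radical has a central filtration $Q=Q(1)\geq Q(2)\geq\cdots$ whose \emph{levels} $Q_i=Q(i)/Q(i+1)$ are $L$-modules \cite{ABS90}. The one-dimensional torus $Z$ acts on each level by a non-trivial character.

Fix $\sigma:X\to L$ with $L$-irreducible image. Each cocycle $\gamma:X\to Q$ gives a homomorphism $\phi_\gamma=\gamma\sigma:X\to P$, and $H^1(X,Q)$ is the set of $Q$-classes of these.

\begin{lemma}\label{fusion}
Each $G$-class of homomorphisms meets only finitely many $Z$-orbits on $H^1(X,Q)$.
\end{lemma}
\begin{proof}
Suppose $g\phi_\gamma g^{-1}=\phi_{\gamma'}$, where $\gamma$ is not a coboundary. Then $\phi_\gamma X$ lies in both $P$ and $P'=g^{-1}Pg$. The parabolic subgroup $(P\cap P')Q$ equals $P$, since $\sigma X$ is $L$-irreducible. So $P'$ contains a Levi subgroup of $P$, and it is either equal or opposite to $P$. If it were opposite, $\gamma$ would be a coboundary. Thus $g\in P$, and so $g\in QC_L(\sigma X)$. Finally $C_L(\sigma X)^\circ=Z$ by irreducibility \cite[Lemma 2.1]{LTe04}.
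\end{proof}

\begin{lemma}\label{many}
There are $|K|$ orbits of $Z$ on $H^1(X,Q)$ in each of the following cases.
\begin{enumerate}
\item $Q(3)=1$, $\dim H^1(X,Q_1)\geq2$ and $H^2(X,Q_2)=0$.
\item For some $i<j$ there is a cocycle $\gamma:X\to Q(i)$ whose class in $H^1(X,Q_i)$ is non-zero; there is an $L$-stable copy of $Q_j$ in $Q(j)$, mapping isomorphically onto $Q_j$ and central in $Q(i)$; $H^1(X,Q_j)\neq0$; and $H^0(X,Q_k)=0$ for all $k<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $H^1(X,Q)\to H^1(X,Q_1)$ is surjective, and $Z$ acts on the target by scalars.

(ii) Let $\delta$ be a cocycle with non-zero class and values in the given copy of $Q_j$. Put $\gamma_b=\gamma\cdot(b\delta)$ for $b\in K$. Suppose $q\in Q$ conjugates $\phi_{\gamma_b}$ to $\phi_{\gamma_{b'}}$. If $q\in Q(k)$ with $k<j$, then its image in $Q_k$ is fixed by $X$, so it is trivial. Hence $q\in Q(j)$, and therefore $b=b'$.

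Now suppose $z\in Z$ takes the class of $\gamma_b$ to that of $\gamma_{b'}$. The same argument shows that the conjugating element lies in $Q(i)$. So $z$ fixes the class of $\gamma$ in $H^1(X,Q_i)$. Only finitely many $z$ do so.
\end{proof}

\begin{prop}\label{exist}
If $(G,p)$ appears in the table of Theorem 1, then $G$ has $|K|$ classes of subgroups of type $A_1$.
\end{prop}
\begin{proof}
By Lemma \ref{count}(ii) it suffices to treat the following groups. Every group in the table has a Levi subgroup whose derived group is isogenous to one of them. We compute $H^1$ using (E4). Also $H^2(X,K)=0$, and $H^2(X,L(2))=0$ for $p$ odd, as these are induced modules.

\emph{$D_{2p-1}$ and $B_{2p-1}$ with $p$ odd, and $C_3$ with $p=2$.} Let $P$ be the stabiliser of an isotropic line $\ell$ in the natural module. Choose $\sigma$ so that $\ell^\perp/\ell$ is
\[U=U_1\perp U_2,\qquad U_1=L(2p-2),\quad U_2=L(2p-2)^{[1]},\]
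with an extra trivial summand in type $B$. The summands are inequivalent, so $\sigma X$ is $L$-irreducible. We have $Q_1\cong\ell^\perp/\ell$, so $H^1(X,Q_1)=K^2$. The level $Q_2$ is zero or trivial. Apply Lemmas \ref{fusion} and \ref{many}(i).

\emph{$A_{4p-3}$.} In types $D$ and $C$ above, a class $c=(c_1,c_2)\in H^1(X,U)$ gives a module $V_c$ of dimension $4p-2$. Suppose $c_1c_2\neq0$. Then $V_c$ has socle $\ell$ and radical $\ell^\perp$. The extension $V_c/\ell$ has class $c$, and $\ell^\perp$ is its dual. An isomorphism $V_c\to V_{c'}$ induces scalars $\alpha$, $\beta_i$ and $\kappa$ on the head, on $U_i$ and on the socle. These satisfy $c_i'/c_i=\beta_i/\alpha=\kappa/\beta_i$. Hence $(c_1/c_2)^2$ is an isomorphism invariant of $V_c$.

\emph{$C_{3p-2}$ with $p$ odd.} Let $P$ be the stabiliser of an isotropic $2$-space, so that $L=GL_2\times Sp(U)$ with $\dim U=6p-8$. Let $X$ act on the $2$-space as $L(1)$, and take
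\[U=L(2p-3)\perp\bigl(L(1)\otimes L(2p-2)^{[1]}\bigr).\]
The summands are inequivalent simple symplectic modules, of dimensions $2p-4$ and $4p-4$. Each extends $L(1)$. So $Q_1=L(1)\otimes U$ has $H^1(X,Q_1)=K^2$, while $Q_2=L(2)$. Again Lemma \ref{many}(i) applies.

\emph{$D_4$ with $p=2$.} Take $L'$ of type $A_1^3$, and let $\sigma$ be the Frobenius map into each factor. Then
\[Q_1=(L(1)^{\otimes3})^{[1]}=L(3)^{[1]}\oplus L(2)\oplus L(2),\qquad Q_2=K.\]
So $H^1(X,Q_1)=K^2$, and Lemma \ref{many}(i) applies.

\emph{$F_4$ with $p=3$.} This is the family of \cite{Ste10}. Take $L'=B_3$, with $X$ acting on the natural module $Q_2$ as $L(4)^{[1]}\perp L(2)$. The spin module is $Q_1=L(4)\oplus L(10)$. Both levels have $H^1=K$, and $H^0(X,Q_1)=0$. By \cite{Ste10b} we have $H^2(X,Q_2)=0$. Apply Lemma \ref{many}(ii) with $(i,j)=(1,2)$.

\emph{$E_8$ with $p=5$.} Take $L'=D_5A_2$. Up to duals, the levels $Q_1,\dots,Q_4$ are $V_{16}\otimes V_3$, $V_{10}\otimes V_3$, $V_{16}$ and $V_3$. Define $\sigma$ by
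\[V_{10}=L(4)\perp W\perp K,\qquad W=L(1)^{[1]}\otimes L(1)^{[2]},\qquad V_3=L(2)^{[1]}.\]
This is $L$-irreducible. Restricting through $B_2B_2$ gives
\[V_{16}=L(3)\otimes\bigl(L(1)^{[1]}\oplus L(1)^{[2]}\bigr).\]
So $H^1(X,Q_3)=H^1(X,L(8))=K$, and $X$ has no fixed points on $Q_1$ or $Q_2$. The root groups of level $3$ generate a copy of $Q_3$ which is central in $Q(2)$.

The root groups of levels $2$ and $4$ generate the unipotent radical of a parabolic subgroup of $D_8$. This contains an $X$-stable subgroup $R$ which is a central extension of $W\otimes V_3$ by $Q_4$. The action on $R$ is through $SO(W)\times SL(V_3)$, so it is the Frobenius twist of another action of $X$. For the untwisted action, the centre $Q_4$ is $L(2)$ and the quotient is
\[L(1)\otimes L(1)^{[1]}\otimes L(2)=L(8)\oplus L(6).\]
A non-zero class in $H^1(X,L(8))$ therefore lifts to $R$. Composing with the Frobenius map gives a cocycle $\gamma:X\to Q(2)$ with non-zero class in $H^1(X,Q_2)$. Apply Lemma \ref{many}(ii) with $(i,j)=(2,3)$.
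\end{proof}

The modules constructed for $A_{4p-3}$ and $C_{3p-2}$ prove the last sentence of Theorem 2.

\section{Extensions of small dimension}\label{small}

In this section $p$ is odd. An edge has \emph{rank one} or \emph{higher rank} according to the rank of the factor $Y$ in (E2). The \emph{dimension} of an edge is the sum of the dimensions of its two vertices.

\subsection{Edges of rank one}

A \emph{position} is a factor $SL_2$ of $X$ together with a Frobenius level. If $i$ is a position, then $i+1$ denotes the next level of the same factor. The \emph{size} of a simple module at a position is $1$ plus the corresponding $p$-adic digit of its highest weight. The dimension of the module is the product of its sizes and of the dimension of its tensor factor for the simple groups of higher rank.

By (E4), an edge of rank one is simple and has a \emph{type} $i$. It changes only the sizes at $i$ and $i+1$, by the rule
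\[(A,B)\longleftrightarrow(p-A,B+1),\qquad 1\leq A,B\leq p-1.\]
The vertex on the right is the higher one. The dimension of the edge is a multiple of $pB+p-A$, so it is at least $p+1$.

A \emph{bend} consists of a vertex, its \emph{centre}, and two neighbours joined to it by edges of rank one and of different types. The two neighbours are not joined to each other, since they differ at two non-consecutive positions. In the next lemma, triples are sizes at three consecutive positions, and all other tensor factors are trivial.

\begin{lemma}\label{bends}
Suppose the three vertices of a bend have total dimension $T\leq5p-6$. Then one of the following holds.
\begin{itemize}
\item[\rm(0)] The centre is trivial and $T=4p-3$.
\item[\rm(I)] The centre is $(A,B,1)$, the neighbours are $(p-A,B-1,1)$ and $(A,p-B,2)$, and $(A,B,T)$ is one of $(1,2,3p-3)$, $(1,3,4p-5)$, $(1,4,5p-7)$, $(2,2,5p-6)$.
\item[\rm(II)] The centre is $(A,2,2)$, the neighbours are $(p-A,1,2)$ and $(A,p-2,1)$, $A\in\{1,2\}$, and $T=(A+2)p$.
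\item[\rm(III)] The centre is a tensor product of two $2$-dimensional modules, and $T\geq4p$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $T=RT_0$, where $R$ is the dimension of the tensor factor that neither edge involves. In every case below $T_0\geq3p-3$, so $R=1$.

First suppose the two edges involve disjoint pairs of positions. Let $x\leq y$ be the dimensions of the centre at these two pairs, and let $x',y'$ be the dimensions that replace them. Then
\[T_0=(x+x')y+xy',\qquad x+x'\geq p+1,\qquad y+y'\geq p+1.\]
If $x=1$, then $x'=2p-2$. In this case $y=1$ gives (0), while $y\geq2$ gives $T_0\geq5p-3$. If $x\geq2$, then $T_0\geq(p-1)y+2p+2$. This forces $x=y=2$, which is (III).

Now let the types be $i$ and $i+1$. The centre is $(A,B,C)$, and the neighbours are $(p-A,B+\epsilon,C)$ and $(A,p-B,C+\eta)$ with $\epsilon,\eta=\pm1$. So
\[T_0=C\bigl(pB+\epsilon(p-A)\bigr)+A(p-B)(C+\eta).\]
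Note that $\eta=1$ if $C=1$, and that $B\geq2$ if $\epsilon=-1$.

\emph{Case $\epsilon=1$, $C=1$.} Here $T_0=p(B+1)+A(2p-2B-1)$. This gives (0) if $A=B=1$, and is otherwise at least $5p-5$.

\emph{Case $\epsilon=1$, $C\geq2$.} Here $T_0\geq2p(B+1)+A(p-B-2)\geq5p-3$.

\emph{Case $\epsilon=-1$, $C=1$.} Here $T_0=p(B-1)+A(2p-2B+1)$. Apart from the four cases in (I), we have $p\geq5$ and one of the following: $A=1$, $B\geq5$, $T_0\geq6p-9$; or $A\geq2$, $B\geq3$, $T_0\geq6p-10$; or $A\geq3$, $B=2$, $T_0\geq7p-9$. Each of these exceeds $5p-6$.

\emph{Case $\epsilon=-1$, $C\geq2$.} If $B\geq3$, then $T_0\geq2p(B-1)+A(p-B+2)\geq5p-1$. If $B=2$ and $(C,\eta)\neq(2,-1)$, then $T_0\geq5p-4$. What remains is $T_0=(A+2)p$, which gives (II).
\end{proof}

\begin{lemma}\label{increasing}
Suppose the graph of $S$ is connected, all its edges have rank one, and all its bends are of kind {\rm(I)}. Then $\Lambda$ has finite representation type.
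\end{lemma}
\begin{proof}
Of any two edges at a vertex, one goes up and the other goes down. So the graph is an increasing path. By Lemma \ref{path}, it suffices to exclude a uniserial module $z/y/x$ with $z>y>x$.

The two edges belong to one factor $SL_2$, and we may remove the common tensor factor for the rest of $X$. By (E3) we may assume that the lower of their types is level $0$. Write $z=L(a+p\nu)$ with $0\leq a\leq p-2$. By (E1), $x$ would be a composition factor of $W(a+p\nu)$. The character of this module is
\[\ch\bigl(L(a)\otimes W(\nu)^{[1]}\bigr)+\ch\bigl(L(p-2-a)\otimes W(\nu-1)^{[1]}\bigr),\]
and $a\neq p-2-a$.

If both edges have type $0$, then $x=L(a)\otimes L(\nu-2)^{[1]}$ and $p\nmid\nu$. But then the weight $\nu-2$ occurs in $L(\nu)$, so $L(\nu-2)$ is not a composition factor of $W(\nu)$.

For a bend of kind (I), we have $\nu=2p-1-B$ and $x=L(p-2-a)\otimes L(B-2)^{[1]}$. The composition factors of $W(\nu-1)$ lie amongst $L(2p-2-B)$ and $L(B)$. Neither is $L(B-2)$.
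\end{proof}

The next lemma says that a loop of a given type needs a projective module for a Frobenius kernel, and so uses up a definite amount of dimension.

\begin{lemma}\label{projective}
Let the composition factors of $M$ be a vertex $c$, with any multiplicity, and some neighbours of $c$ along edges of rank one, each with multiplicity one. Suppose that, for a neighbour $y$ of type $i$, both $c/y$ and $y/c$ are subquotients of $M$. Let $A$ be the size of $c$ at $i$. Then the neighbours of type $i$ in $M$ have total dimension at least $2(p-A)(\dim c)/A$.
\end{lemma}
\begin{proof}
Let $Y$ be the factor $SL_2$ containing the position $i$. For $0\leq a\leq p-2$, the restriction of $T(2p-2-a)$ to $Y_1$ is the projective cover of $L(a)$. Its Loewy layers are $L(a)$, then two copies of $L(p-2-a)$, then $L(a)$. The Steinberg module $T(p-1)$ is its own projective cover. See \cite[II.11 and II.E]{Jan03}.

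Suppose $i$ is not level $0$, and let $a$ be the lowest digit of $c$ for $Y$. Apply the exact functor $\Hom_{Y_1}(T(2p-2-a),-)$ and untwist. This discards the neighbours whose type is level $0$, and divides the dimensions of the other composition factors by $a+1$. By (E3) it takes $c/y$ and $y/c$ to non-split extensions. So we may assume that $i$ is level $0$.

Let $J$ be the radical of the restricted enveloping algebra of $Y$. Then $JM$ and $J^2M$ are $X$-submodules. The modules $c/y$ and $y/c$ do not split over $Y_1$, because their $Y_1$-isotypic components would then be $X$-submodules. Using $c/y$, we see that $y$ is a composition factor of $JM$. So $JM$ contains the smallest submodule of $M$ having $y$ as a composition factor. That submodule maps onto $y/c$, and hence $c$ is a composition factor of $J^2M$.

Now $J^3=0$, and $J^2$ annihilates every non-projective indecomposable $Y_1$-module. So $M$ has at least $(\dim c)/A$ summands over $Y_1$ which are projective covers of $L(A-1)$. Each contains two copies of $L(p-1-A)$. These can come only from neighbours of type $i$.
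\end{proof}

\subsection{Edges of higher rank}

Let $Y$ be simple of rank $\ell\geq2$, with Coxeter number $h$ and highest short root $\alpha_0$. Let $d$ be the least dimension of a non-trivial simple $Y$-module; then $d\geq h$. Put
\[\bar C=\{\lambda\text{ dominant}:\langle\lambda+\rho,\alpha_0^\vee\rangle\leq p\}.\]
Weyl modules with highest weight in $\bar C$ are simple.

\begin{lemma}\label{weights}
Let $\lambda$ be restricted, and assume $(Y,p)\neq(G_2,3)$.
\begin{enumerate}
\item If $a,b$ are the coefficients of $\lambda$ at adjacent nodes, then $\dim L(\lambda)\geq\frac12(a+b+1)(a+b+2)+ab$.
\item If $\lambda\notin\bar C$ and $k=p-h+3\geq0$, then $\dim L(\lambda)\geq\frac12(k^2+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Premet's theorem \cite{Pre88}, $L(\lambda)$ has the same set of weights as $W(\lambda)$, and this set is saturated. In types $A_2$, $B_2$ and $G_2$, the saturated set with highest weight $(a,b)$ has respectively
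\[\tfrac12(a+b+1)(a+b+2)+ab,\qquad 2a^2+4ab+b^2+2a+2b+1,\qquad 3a^2+12ab+9b^2+3a+3b+1\]
elements. The first number is the least of the three, which gives (i).

The value $m$ of the highest coroot on $(a,b)$ is $a+b$, $2a+b$ and $2a+3b$ respectively. In each type the count is at least $\frac12((m+1)^2+1)$. Apply this to an irreducible subsystem of rank two containing $\alpha_0$. Since $\langle\lambda,\alpha_0^\vee\rangle+1\geq k$, we obtain (ii).
\end{proof}

The reduction to the lowest digit in the next proof follows \cite{Jan97,McN98}. The argument with extremal weights is the one used to prove Kostant's theorem for small weights; compare \cite{PT02}.

\begin{prop}\label{higher}
Let $E,E'$ be simple $Y$-modules with $\Ext^1_Y(E,E')\neq0$, and suppose $t=\dim E+\dim E'\leq6p-7$. Then one of the following holds.
\begin{enumerate}
\item The $\Ext$ group is one-dimensional, and $E,E'$ have the dimensions in one of the columns below. The larger module determines the smaller.
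\begin{center}
\begin{tabular}{c|cccccc}
$Y$ & $A_2$ & $B_2$ & $B_2$ & $B_2$ & $G_2$ & $B_3$\\
$p$ & $3$ & $5$ & $5$ & $7$ & $7$ & $7$\\\hline
dimensions & $7,1$ & $13,1$ & $12,4$ & $25,5$ & $26,1$ & $26,1$
\end{tabular}
\end{center}
\item Both modules are non-trivial, and $t\geq\frac12(p+1)(p+2)+d-3$.
\end{enumerate}
In particular, every edge of higher rank has dimension greater than $3p-3$.
\end{prop}
\begin{proof}
Write $E=L(\lambda)$ and $E'=L(\mu)$ with $\lambda>\mu$. Put $\lambda=\lambda_0+p\lambda_1$ and $\mu=\mu_0+p\mu_1$, with $\lambda_0,\mu_0$ restricted. A module of dimension at most $p\ell$ is semisimple \cite{McN98}. So $p\ell<6p-7$, whence $\ell\leq5$ and $h\leq12$.

If $\lambda_0=\mu_0$, apply (E3) and induction to $\lambda_1,\mu_1$. These give an edge of dimension greater than $3p-3$, so $\lambda_0=0$ and the result follows. Now assume $\lambda_0\neq\mu_0$.

\underline{$\lambda_1=0$.} Here $W(\lambda)$ is reducible and $\dim L(\lambda)\leq6p-8$. Lemma \ref{weights}(ii) rules out $p\geq29$, so $\dim L(\lambda)\leq130$. This is within the range of L\"ubeck's tables \cite{Lub01}. They leave the larger modules in (i), together with five more cases, in which $(Y,p,\dim L(\lambda),\dim\rad W(\lambda))$ is
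\[(A_2,5,18,6),\quad(A_2,5,19,8),\quad(A_2,7,33,15),\quad(B_2,7,24,16),\quad(G_2,3,7,7).\]
In all eleven cases the radical is simple, by Jantzen's sum formula. In the five extra cases $t>6p-7$. So (i) holds, by (E1).

\underline{$\lambda_1\neq0$ and $\lambda_0\notin\bar C$.} We show that this case does not occur. Put $D=\dim L(\lambda_0)$, so that $t>dD$, and put $k=p-h+3$.

Suppose $\lambda_0\neq0$. We claim that $dD\geq6p-7$. If $k\geq4$, then $p\leq k+d-3$ and $d\geq3$, so
\[dD\geq\tfrac12d(k^2+1)\geq6k+6d-25\geq6p-7.\]
If $k\leq3$, then $d\geq p$, so $dD\geq d^2\geq6p-7$ unless $d=p=3$. In that case $Y=A_2$ and $D\geq5$ by Lemma \ref{weights}(ii). This proves the claim, which contradicts $t\leq6p-7$.

Suppose $\lambda_0=0$. Then $h\geq p+2$, and $t\geq2d$ since $\mu_0\neq0$. Together with $p\ell<6p-7$, this leaves only $Y=B_4$ or $C_4$ with $p=5$, and $E'$ the natural module. With the usual inner product, $(\mu,\mu+2\rho)$ is then $8$ or $9$. But $\mu$ is linked to $p\lambda_1$, so this number must be divisible by $5$.

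\underline{$\lambda_1\neq0$ and $\lambda_0\in\bar C$.} Let $M=E/E'$, let $v$ be a highest weight vector, and let $N$ be the $Y_1$-submodule generated by $v$. If $N\cap E'=0$, then $v$ lies in the $L(\lambda_0)$-isotypic part of the $Y_1$-socle, and this splits $M$. So $N\cap E'$ has a maximal weight $\nu$, and $\nu\equiv\mu_0\pmod p$.

Since $N$ is obtained from $v$ by applying negative root vectors, $\nu+\beta$ is a weight of $N$ for some positive root $\beta$. By maximality, $\nu+\beta=p\lambda_1+\omega$ for a weight $\omega$ of $L(\lambda_0)$. Put
\[\xi=\omega+(\rho-\beta)=\nu-p\lambda_1+\rho.\]
By linkage for Frobenius kernels \cite[II.9.15--9.16]{Jan03}, $\xi$ lies in the orbit of $\lambda_0+\rho$ under the affine Weyl group. As $\rho-\beta$ is a weight of $W(\rho)$, we also have $|\langle\xi,\gamma^\vee\rangle|\leq p$ for all roots $\gamma$. So the dominant conjugate $w\xi$ lies in the closed fundamental alcove, and it equals $\lambda_0+\rho$. Since $w\omega\leq\lambda_0$ and $w(\rho-\beta)\leq\rho$, both are equalities. Comparing lengths shows that $\beta$ is simple, and then $w=s_\beta$. Thus
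\[\mu_0+\rho\equiv s_\beta(\lambda_0+\rho)\pmod p.\]

Let $\gamma$ be a simple root adjacent to $\beta$. Put $x=\langle\lambda_0+\rho,\beta^\vee\rangle$ and $y=\langle\lambda_0+\rho,(s_\beta\gamma)^\vee\rangle$, so that $1\leq x<y\leq p$. The coefficients of $\mu_0$ at $\beta$ and $\gamma$ are $p-1-x$ and $y-1\geq x$. We also have $\dim E\geq dx$. Since $\bar C$ is non-empty, $(Y,p)\neq(G_2,3)$, and Lemma \ref{weights}(i) gives
\[t\geq\tfrac12p(p+1)+x(p-1-x+d)\geq\tfrac12p(p+1)+p-2+d.\]
This is (ii).
\end{proof}

\section{Modules of small dimension: Proof of Theorem 2}\label{proof2}

\subsection{Arbitrary modules}

Let $\dim V\leq4p-3$. We may assume that the graph of $V$ is connected and has an edge.

\underline{$p=2$.} Here $\dim V\leq5$. By \cite{McN98}, an edge comes from a factor of rank at most two. For $SL_2$, (E4) leaves only the edges joining $K$ to a $2$-dimensional module. For $SL_3$, the centre prevents an extension of $K$ by a $3$-dimensional module. For $Sp_4$, the edges joining $K$ to a $4$-dimensional module are simple \cite{Sin94}. The group $G_2$ has no non-trivial module this small. So the graph is a single simple edge, or a path with dimensions $2,1,2$ and all multiplicities one. Apply Lemma \ref{path} or Lemma \ref{tree}.

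\underline{$p$ odd, with an edge of higher rank.} Since $\frac12(p+1)(p+2)>4p-3$, Proposition \ref{higher} shows that the edge is one of the first three in its table. The factor $N$ of (E2) is trivial. A third vertex would have dimension $1$ if $p=3$, and dimension at most $3$ if $p=5$. It cannot be attached by an edge of rank one, which would need dimension at least $2p-2$. Nor can it be attached by an edge in the table. So the graph is a single simple edge, and Lemma \ref{path} applies.

\underline{$p$ odd, with all edges of rank one.} As $4p-3\leq5p-6$, Lemma \ref{bends} applies to every bend. By Lemma \ref{increasing} we may assume there is a bend of kind (0), or of kind (II) with $A=1$. In the first case, and in the second when $p=3$, the bend has total dimension $4p-3$. It then accounts for the whole of $V$, and Lemma \ref{tree} applies.

So let $p\geq5$, and suppose the graph contains
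\[u=(1,2,2),\qquad v=(p-1,1,2),\qquad w=(1,p-2,1).\]
The remaining composition factors have total dimension at most $p-3$. Hence $v$ and $w$ have multiplicity one.

We claim there are no other vertices. A third neighbour of $u$ would give a second bend with centre $u$ and $T\leq4p-3$, contrary to Lemma \ref{bends}. The vertex $v$ has no second neighbour of the same type as its edge to $u$, and the same holds for $w$. So another neighbour would give a bend with centre $v$ or $w$. By Lemma \ref{bends}, this requires $p=5$ and the bend of kind (I) with centre $w=(1,3,1)$. That bend has a new vertex of dimension $8$, whereas $p-3=2$. This proves the claim.

The vertex $u$ is maximal, so by \eqref{top} the loops $u\to v\to u$ and $u\to w\to u$ vanish. As $V_v$ and $V_w$ are one-dimensional, at most one arrow on each edge is non-zero. Thus $V$ is a representation of a quiver of type $A_3$, and there are finitely many of these in each dimension. This proves Theorem 2(i).

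\subsection{Symplectic modules}

Let $p$ be odd, and let $V$ be symplectic with $\dim V\leq6p-6$. Call a vertex \emph{single} if it is self-dual and has multiplicity one. A single vertex is symplectic. Any other vertex $x$ accounts for at least $2\dim x$ of the dimension of $V$, either by repetition or together with $x^*$. By (E1), $x$ is never joined to $x^*$.

For distinct vertices $x,y$, we have $e_y\Lambda e_xV\neq0$ exactly when $V$ has a subquotient with head $x$ and socle $y$. As $V\cong V^*$, it follows that
\begin{equation}\label{sym}
e_y\Lambda e_xV\neq0\iff e_x\Lambda e_yV\neq0\qquad\text{for $x,y$ self-dual.}
\end{equation}
Oriented cycles act nilpotently. Hence
\begin{equation}\label{zero}
\text{every path of positive length between single vertices acts as zero on $V$.}
\end{equation}

Delete from the graph all edges joining two single vertices. By \eqref{zero}, $V$ is a direct sum over the components of what remains, and duality permutes these summands. A summand that is not self-dual has dimension at most $3p-3$, so part (i) applies to it. We may therefore assume that the remaining graph is connected and has an edge.

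\underline{There is an edge of higher rank.} Its dimension exceeds $3p-3$, so one of its vertices is single. The other is not, so the dimension of the edge is at most $6p-7$ and the factor $N$ of (E2) is trivial. Thus $Y$ has a simple symplectic module. In particular $Y\neq A_2$, and $d\geq4$. In case (ii) of Proposition \ref{higher} we would have
\[\dim V\geq\tfrac12(p+1)(p+2)+2d-3>6p-6.\]
In case (i), only the edge with dimensions $12,4$ and $p=5$ has a symplectic vertex. It accounts for at least $20$ of the $24$ available dimensions. A third vertex would have dimension at most $4$, and as before it cannot be attached. Apply Lemma \ref{path}.

From now on the remaining edges all have rank one. The vertices then have a common tensor factor for the simple groups of higher rank, so they are all self-dual. They are either all orthogonal or all symplectic. Call a vertex \emph{multiple} if it is not single.

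\underline{Two multiple vertices are joined.} The distinct vertices have total dimension at most $6p-6-(p+1)=5p-7$, so Lemma \ref{bends} applies to all bends of the original graph.

If the vertices are orthogonal, they are all multiple and have total dimension at most $3p-3$. Then every bend is of kind (I).

If they are symplectic, every bend is of kind (I), or of kind (II) with $A=2$, because the other centres are orthogonal. Suppose the second kind occurs. Then $4p\leq5p-7$, so $p\geq7$. The centre has dimension $8$ and is the centre of no other bend in Lemma \ref{bends}. Its two neighbours have dimension $2p-4\geq10$, so they are not centres of bends in that lemma. Neither has a second neighbour of the same type. Hence the bend is the whole graph. Two of its joined vertices are multiple, so $\dim V\geq4p+(2p+4)$, a contradiction.

Thus all bends are of kind (I), and Lemma \ref{increasing} applies.

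\underline{Every remaining edge joins a single vertex to a multiple one.} All vertices are now symplectic. For a multiple vertex $c$, let $S_c$ be the set of neighbours $x$ for which the arrow $c\to x$ is non-zero on $V$. By \eqref{sym} and \eqref{zero}, these are also the neighbours for which $x\to c$ is non-zero. There are finitely many possibilities for the sets $S_c$, so we fix them.

Take the submodule generated by $V_c$, and factor out its spaces at the other multiple vertices. These form a submodule by \eqref{zero}. The quotient is an $X$-module $M_c$, which is the restriction of the quiver representation to $\{c\}\cup S_c$. It has subquotients $c/x$ and $x/c$ for each $x\in S_c$.

We claim that all edges from $c$ to $S_c$ have the same type. Suppose types $i\neq j$ occur. Let $A$ and $A'$ be the sizes of $c$ at $i$ and $j$, and write $\dim c=RAA'$. By Lemma \ref{projective},
\[\dim V\geq\dim c\,\Bigl(2+\frac{2(p-A)}{A}+\frac{2(p-A')}{A'}\Bigr)=2R(pA+pA'-AA').\]
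The right side increases with each of $R$, $A$ and $A'$. These are not all $1$, since $c$ is symplectic. So $\dim V\geq6p-4$, a contradiction. This proves the claim. By Lemma \ref{increasing}, there are now only finitely many possibilities for each $M_c$.

Next we show that the edges from each $c$ to $S_c$ form a forest. Suppose they contain a cycle through $k$ multiple vertices. Each such vertex $c$ has two neighbours $x,y$ of one type on the cycle. Their dimensions have the form
\[\dim c=RAB,\qquad\{\dim x,\dim y\}=\{R(p-A)(B\pm1)\},\qquad B\geq2.\]
Hence $2\dim c+\frac12(\dim x+\dim y)=RB(p+A)\geq2(p+1)$. Summing round the cycle gives $\dim V\geq2k(p+1)$, so $k=2$. But $x$ and $y$ differ at just one position, and this determines the type and then $c$. So two different multiple vertices cannot share this pair of neighbours, and there is no cycle.

Finally, $V$ is obtained by gluing the $M_c$ along one-dimensional spaces at single vertices. Given two such modules and isomorphisms between their pieces $M_c$, we can rescale the isomorphisms along the forest so that they agree on these spaces. So the $M_c$ determine $V$ up to isomorphism. This completes the proof of Theorem 2.

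\section{Proofs of Theorem 1 and Corollaries 3 and 4}\label{proof1}

\subsection{Proof of Theorem 1}

By Proposition \ref{exist}, it remains to show that the groups outside the table are rigid. For $G_2$ this follows from \cite[Cor.\ G3]{Ste10}. For the exceptional groups in good characteristic it is proved in the introduction to \cite{LT18}, as a corollary of the classification there.

Each $X$ has only countably many lists of composition factors. So Theorem 2(i) shows that $SL_m$ is rigid for $m\leq4p-3$, which covers $A_n$ for $n\leq4p-4$. For $p$ odd, isomorphic modules are isometric. Theorem 2(i) therefore covers $B_n$ and $D_n$ for $n\leq2p-2$, and Theorem 2(ii) covers $C_n$ for $n\leq3p-3$.

The only group left is $Sp_4$ with $p=2$. By Lemma \ref{count}(i), we need only count the non-$G$-cr semisimple subgroups. Such a subgroup has type $A_1$ and lies in a maximal parabolic subgroup $P=LQ$. Applying the special isogeny if necessary, we may take $P$ to be the stabiliser of a line. The levels of $Q$ are then $L(1)^{[r]}$ and $K$, for some $r\geq0$. So $H^1(X,Q)$ embeds in a space of dimension at most one, on which $Z(L)^\circ$ acts by a non-trivial character. There are at most two classes for each $r$. \qed

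\subsection{Proof of Corollary 3}

Every group in the table has rank at least $2p-1$, apart from $(F_4,3)$ and $(E_8,5)$. The group $B_{2p-1}$ is in the table for every $p$. \qed

\subsection{Proof of Corollary 4}

By Theorem 1, every simple group of rank at most that of $G$ and of smaller dimension is rigid. Hence every proper connected reductive subgroup of $G$ is rigid, whereas $G$ has $|K|$ classes of subgroups $A_1$.

The reductive maximal connected subgroups are $G$-irreducible. By Lemma \ref{count}(i) they fall into countably many classes, and so they contain only countably many classes of subgroups $A_1$. This proves the first assertion.

Each subgroup $A_1$ lies in a subgroup that is maximal amongst proper connected reductive subgroups. Each of the latter contains only countably many classes of subgroups $A_1$. So there must be $|K|$ classes of them. \qed

\end{document}
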